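# Optimal bounds of all orders for the effective dispersion of one-dimensional periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In units where the homogenized speed is one, long waves in a one-dimensional periodic medium obey a dispersion relation $\omega^2=k^2(1+r_1k^2+r_2k^4+\cdots)$. For every $n$, we determine exactly which vectors $(r_1,\dots,r_n)$ occur as the medium and its period vary. Each coefficient satisfies an optimal upper bound in terms of the preceding ones, and the extremal dispersion relations have finitely many bands. Every vector that satisfies these bounds strictly is realized by a two-phase laminate. The second bound is $r_2\le\frac25r_1^2$, which proves a conjecture of Lóczi and Ketcheson. We also obtain a convergent hierarchy of bounds for the whole acoustic branch. The proofs combine a family of positive sum rules with a high-contrast limit of the propagation matrix.

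**Key words.** high-order homogenization, Burnett coefficients, optimal bounds, propagation matrix, finite-gap spectrum, moment problem

**MSC codes.** 35B27, 74Q20, 34L15, 34A55, 30E05

## 1. Introduction

A periodic medium looks homogeneous to a wave that is much longer than its period. Over long distances, however, the microstructure makes the wave disperse. Santosa and Symes [17] described this effect by adding a fourth-order term to the homogenized wave equation, and effective equations of arbitrary order are now available [1, 13]. In one dimension, with the homogenized speed normalized to one, their dispersion is encoded in the expansion

$$\omega^2=k^2\,(1+r_1k^2+r_2k^4+\cdots)\tag{1.1}$$

of the lowest Bloch branch. The numbers $r_j$ are called dispersion, or Burnett, coefficients.

To design a medium with prescribed dispersion, one must know which coefficients are possible. For static effective properties, the corresponding question is the G-closure problem of the theory of composites [16]. For dispersion, most known results concern the first coefficient. Its sign was determined by Conca, Orive and Vanninathan [5]. Optimal bounds for two-phase media in one dimension were found in [6], and its numerical optimization was studied in [2].

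Recently, Lóczi and Ketcheson [13] proved that $-\frac1{12}<r_1\le0$ for media of period one, and they gave two-sided estimates for $r_2$. They conjectured [13, Conjecture 11.14] the sharp bound

$$r_2\le\tfrac25\,r_1^2,\tag{1.2}$$

which is an equality for a uniform chain of masses and springs. They proved it for strongly dispersive media, namely for $r_1\le-\frac1{48}$, and for media of moderate impedance contrast.

In this work, we prove (1.2) for all media and solve the general problem to which it belongs. We find all constraints on $(r_1,\dots,r_n)$, for every $n$.

### 1.1. Main results

We work with the inverse series $k(\omega)=\omega+m_1\omega^3+m_2\omega^5+\cdots$. The vectors $(m_1,\dots,m_n)$ and $(r_1,\dots,r_n)$ determine each other. To any $n$ band edges $e=(e_1,\dots,e_n)$ we associate an explicit hyperelliptic integral $k_e$; see (3.2).

First, suppose that a medium shares its first $n$ coefficients with $k_e$. We show in Theorem 3.4 that each of its later coefficients $m_s$ is at least that of $k_e$. The case $n=1$ gives (1.2). It also bounds the entire acoustic branch by that of a mass–spring chain (Corollary 3.5).

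Second, we show in Theorem 4.1 that the $n$ edges are global coordinates on an open convex set

$$U_n=\{m\in\mathbb R^n:\ m_j>\varphi_j(m_1,\dots,m_{j-1})\ \text{ for }1\le j\le n\}.$$

Here $\varphi_1=0$ and $\varphi_2=\frac{27}{10}m_1^2$. In general, $\varphi_j$ is the $j$-th coefficient of the unique $k_e$ with $j-1$ edges and the given lower coefficients.

Third, we realize every point of $U_n$ by a two-phase laminate (Theorem 5.3). The coefficient vectors of periodic media are exactly the points of $U_n$ together with an explicit part of its boundary (Theorem 5.4).

These statements are modelled on the Markov–Krein theory of principal representations [10] and on the nested bounds for composites [16]. The functions $k_e$ are comb maps of Marchenko and Ostrovskii [14, 15]. Lax [11] obtained finite-gap potentials as constrained minimizers of the KdV integrals, which are expansion coefficients at high frequency. Black, Damanik, Fillman and Young [4] recently used comparison with a one-band spectrum to prove a convexity property of the density of states. Our test functions vanish like square roots at the band edges, as in the variational problem of Lax and Levermore [12]. Other classical tools are credited where they are used.

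### 1.2. Outline

Section 2 places the Bloch wavenumbers of all media in one convex class. Section 3 proves the sum rules and the bounds. Section 4 describes the coefficient vectors of the convex class, and Section 5 realizes them by media. Two technical proofs are given in the appendices.

## 2. Preliminaries

This section defines the dispersion coefficients and records two positivity properties of the Bloch wavenumber. Throughout, $\lambda=\omega^2$, and $\mathbb C_+$ is the open upper half-plane.

### 2.1. Model setting

A *periodic medium* consists of a density $\rho$ and a compliance $L$. Both are measurable, have period $p>0$, and are bounded above and below by positive constants. The wave equation is

$$\rho\,\partial_t^2u=\partial_x(L^{-1}\partial_xu).$$

We choose the unit of time so that the cell averages satisfy $\bar\rho\,\bar L=1$. At frequency $\omega$, the amplitude $u$ and the stress $\sigma$ solve

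$$\frac{d}{dx}\begin{pmatrix}u\\ \sigma\end{pmatrix}=\begin{pmatrix}0&L\\-\lambda\rho&0\end{pmatrix}\begin{pmatrix}u\\ \sigma\end{pmatrix}.\tag{2.1}$$

Let $\Delta(\omega)$ be half the trace of the propagation matrix of (2.1) over one period. This *discriminant* is an even, real entire function of exponential type, and

$$\Delta(\omega)=1-\tfrac12\bar\rho\bar L\,p^2\omega^2+O(\omega^4).\tag{2.2}$$

The *Bloch wavenumber* is the solution of $\cos(pk)=\Delta(\omega)$ that has the form

$$k(\omega)=\sum_{j\ge0}m_j\,\omega^{2j+1},\qquad m_0=1,\quad m_j\in\mathbb R,\tag{2.3}$$

near $\omega=0$. For fixed $p$, each $m_j$ is a polynomial in the Taylor coefficients of $\Delta$. Inverting (2.3) gives (1.1), with

$$r_1=-2m_1,\qquad r_2=7m_1^2-2m_2.\tag{2.4}$$

In general, $r_n+2m_n$ is a polynomial in $m_1,\dots,m_{n-1}$. A lower bound for $m_n$ is therefore the same as an upper bound for $r_n$. We write $\mathbf m_n(k)=(m_1,\dots,m_n)$.

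### 2.2. A convex class of wavenumbers

**Definition 2.1.** The class $\mathcal K$ consists of the holomorphic functions $k$ on $\mathbb C_+$ that have a convergent expansion (2.3) at $0$ and satisfy

$$\operatorname{Im}k>0,\qquad \operatorname{Re}k'>0\qquad\text{in }\mathbb C_+.$$

The radius of convergence of (2.3) is denoted by $b(k)$.

The class $\mathcal K$ is convex, and its elements satisfy $k(-\bar\omega)=-\overline{k(\omega)}$. The next lemma is classical. Its proof is a form of the Thouless formula [18].

**Lemma 2.2.** *The Bloch wavenumber of every periodic medium belongs to $\mathcal K$.*

*Proof.* For $\theta\in[0,\pi]$, the equation $\Delta(\omega)=\cos\theta$ says that $\omega^2$ is an eigenvalue of $-\rho^{-1}\partial_xL^{-1}\partial_x$ on one cell, with Floquet multiplier $e^{\mathrm i\theta}$. This operator is self-adjoint and nonnegative. Hence the equation has infinitely many roots, all of them real.

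The cosine is a covering map from $\mathbb C_+$ onto $\mathbb C\setminus[-1,1]$. So (2.3) continues to a holomorphic map $k:\mathbb C_+\to\mathbb C_+$ with $\cos(pk)=\Delta$.

For $0<\theta<\pi$, Hadamard's theorem in the variable $\lambda$ gives
$$\Delta(\omega)-\cos\theta=(1-\cos\theta)\prod_j(1-\omega^2/\omega_j^2)$$
with real $\omega_j$. Thus $\operatorname{Im}\frac{\Delta'}{\Delta-\cos\theta}<0$ in $\mathbb C_+$. Since $\frac1\pi\int_0^\pi\frac{d\theta}{\cos w-\cos\theta}=\frac{\mathrm i}{\sin w}$ for $w\in\mathbb C_+$, we have

$$\frac1\pi\int_0^\pi\frac{\Delta'(\omega)}{\Delta(\omega)-\cos\theta}\,d\theta=-\mathrm i\,p\,k'(\omega).$$

Taking imaginary parts gives $\operatorname{Re}k'>0$. ∎

For a periodic medium, $b(k)$ is the frequency at which the first spectral gap opens.

Every $k\in\mathcal K$ has two nonnegative boundary data. Since $\partial_y\operatorname{Im}k(t+\mathrm iy)=\operatorname{Re}k'(t+\mathrm iy)>0$, the monotone limit

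$$\gamma(t)=\lim_{y\downarrow0}\operatorname{Im}k(t+\mathrm iy)\ge0$$

exists. Since $\operatorname{Re}k'$ is positive and harmonic, the measures $\operatorname{Re}k'(t+\mathrm iy)\,dt$ converge vaguely to a positive measure $\nu$ as $y\downarrow0$. Both $\gamma$ and $\nu$ are even. Physically, $\gamma$ is the attenuation rate and $\nu/\pi$ is the density of states.

The measure $\nu$ has no atoms. Indeed, $\nu(\{t\})=\lim_{y\downarrow0}\pi y\operatorname{Re}k'(t+\mathrm iy)$, while $\int_0^1\operatorname{Re}k'(t+\mathrm iy)\,dy\le\operatorname{Im}k(t+\mathrm i)<\infty$.

## 3. Bounds on the dispersion coefficients

In this section, we introduce the extremal wavenumbers. We then construct linear combinations of the coefficients that vanish at these wavenumbers and are nonnegative on all of $\mathcal K$.

### 3.1. Finite-band wavenumbers

For $n\ge0$, let
$$E_n=\{e\in\mathbb R^n:0<e_1<\dots<e_n\},$$
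and put $e_0=0$ and $e_{n+1}=\infty$. We call $(e_l,e_{l+1})$ a *band* if $l$ is even and a *gap* if $l$ is odd. There are $G=\lceil n/2\rceil$ gaps, of which $g=\lfloor n/2\rfloor$ are bounded.

Let $R(\lambda)=\prod_{l=1}^n(1-\lambda/e_l^2)$. We regard $\sqrt R$ as a function of $\omega\in\overline{\mathbb C_+}$, equal to $1$ at $\omega=0$. Its boundary values are

$$\sqrt R=(-\mathrm i)^l\,|R|^{1/2}\qquad\text{on }(e_l,e_{l+1}).\tag{3.1}$$

Consider real polynomials $P$ of degree at most $g$ such that $P(t^2)|R(t^2)|^{-1/2}$ has integral zero over each bounded gap. These are $g$ conditions on $g+1$ coefficients, so a nonzero solution exists. For any nonzero solution, $P(t^2)$ vanishes at some point $c_l$ of each bounded gap. Hence there is exactly one solution with $P(0)=1$, and it has the form $\prod_{l=1}^g(1-\lambda/c_l^2)$. It depends smoothly on $e$, because it solves an invertible linear system with smooth coefficients. We define

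$$k_e(\omega)=\int_0^\omega\frac{P(w^2)}{\sqrt{R(w^2)}}\,dw.\tag{3.2}$$

**Lemma 3.1.** *The function $k_e$ belongs to $\mathcal K$, is continuous on $\overline{\mathbb C_+}$, and has $b(k_e)=e_1$. It is real and increasing on the bands. On the $l$-th gap, its imaginary part is positive and its real part is a constant $K_l$.*

*Proof.* The function $\arg k_e'$ is bounded and harmonic in $\mathbb C_+$. Along the positive axis it starts at $0$, jumps by $\pi/2$ at each edge, and jumps by $-\pi$ at each $c_l$. It therefore equals $0$ on the bands, $\pi/2$ on the first part of each gap, and $-\pi/2$ on the rest of each bounded gap. Its values on the negative axis follow by symmetry. The maximum principle gives $\operatorname{Re}k_e'>0$ in $\mathbb C_+$.

In a bounded gap, $\operatorname{Im}k_e$ first increases and then decreases. Its total change is zero by the choice of $P$. In an unbounded gap it increases. This proves the assertions on the real axis. Finally, $\operatorname{Im}k_e$ increases along vertical lines, so it is positive in $\mathbb C_+$. ∎

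**Example.** For $n=0$ we have $k_e(\omega)=\omega$. For $n=1$,

$$k_e(\omega)=e_1\arcsin\frac{\omega}{e_1},\qquad m_j(k_e)=a_j\,e_1^{-2j},\qquad a_j=\frac{1}{4^j(2j+1)}\binom{2j}{j}.\tag{3.3}$$

This is the wavenumber of a uniform mass–spring chain with spacing $2/e_1$.

### 3.2. Positive sum rules

Fix $e\in E_n$ and an integer $s>n$.

**Lemma 3.2.** *There is a real polynomial $Q(\lambda)$ of degree at most $G+s-n-1$ with the following properties.*

1. *$Q\sqrt R=1+O(\lambda^{s-n})$ as $\lambda\to0$.*
2. *The integral of $Q(t^2)|R(t^2)|^{1/2}\,t^{-2s-2}$ over each gap is zero.*
3. *$Q(t^2)$ has exactly one zero in each gap. These zeros are simple, and there are no others with $t\ge0$.*

*Proof.* If $n=0$, take $Q=1$. Let $n\ge1$. The integrand in (2) is $O(t^{2G-n-4})=O(t^{-3})$ at infinity, so the integrals converge.

Impose (2), and require that the coefficients of $\lambda,\dots,\lambda^{s-n-1}$ in $Q\sqrt R$ vanish. These are $G+s-n-1$ homogeneous conditions on $G+s-n$ unknowns. Let $Q\ne0$ be a solution. By (2), $Q(t^2)$ has a zero in each gap.

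With primes denoting derivatives in $\lambda$, set

$$S=2RQ'+R'Q=2\sqrt R\,(Q\sqrt R)',\qquad\text{so that}\qquad (Q^2R)'=QS.$$

The polynomial $S$ is nonzero because $Q^2R$ is not constant. It has degree at most $G+s-2$, and it vanishes at $0$ to order at least $s-n-1$. Hence it has at most $G+n-1$ positive zeros.

By Rolle's theorem, $S$ vanishes strictly between any two consecutive distinct zeros of $Q^2R$. The $n$ edges and one zero of $Q$ in each gap already account for $G+n-1$ positive zeros of $S$. So $Q^2R$ has no other zero in $[0,\infty)$, and $S$ does not vanish at any positive zero of $Q^2R$.

The last fact excludes a multiple zero of $Q$ in a gap and a zero of $Q$ at an edge. This proves (3). In particular $Q(0)\neq0$, and dividing by $Q(0)$ gives (1). ∎

Write $Q\sqrt R=\sum_jf_j\lambda^j$ near $0$, and define

$$\Omega(\omega)=-\int_\omega^\infty\frac{Q(w^2)\sqrt{R(w^2)}}{w^{2s+2}}\,dw,$$

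with the path in $\mathbb C_+$. At infinity, $\Omega'=O(|\omega|^{-3})$ and $\Omega=O(|\omega|^{-2})$.

By (3.1) and Lemma 3.2(3), $\Omega'$ is positive on the bands. On each gap, $\Omega'$ is purely imaginary, and its imaginary part is first negative and then positive. Together with Lemma 3.2(2), this gives

$$\begin{aligned}&\operatorname{Re}\Omega'>0,\quad\operatorname{Im}\Omega=0&&\text{on the bands},\\&\operatorname{Re}\Omega'=0,\quad\operatorname{Im}\Omega<0&&\text{on the gaps}.\end{aligned}\tag{3.4}$$

For $k\in\mathcal K$, Lemma 3.2(1) shows that

$$\Lambda_{e,s}(k):=\operatorname*{Res}_{\omega=0}\,(k\,\Omega')=m_s+\sum_{j=0}^nf_{s-j}\,m_j.\tag{3.5}$$

The following identity is proved by contour integration in Appendix A.

**Proposition 3.3.** *For every $k\in\mathcal K$,*

$$\Lambda_{e,s}(k)=\frac2\pi\int_{\rm bands}\gamma\,\Omega'\,dt+\frac2\pi\int_{\rm gaps}|\operatorname{Im}\Omega|\,d\nu.\tag{3.6}$$

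We say that $k$ is *adapted* to $e$ if $\gamma=0$ almost everywhere on the bands and $\nu$ vanishes on the gaps. By (3.4) and (3.6),

$$\Lambda_{e,s}(k)\ge0,\quad\text{with equality if and only if $k$ is adapted to $e$.}\tag{3.7}$$

The condition for equality does not depend on $s$. By Lemma 3.1, $k_e$ is adapted to $e$.

### 3.3. The comparison theorem

**Theorem 3.4.** *Let $e\in E_n$ and $k\in\mathcal K$ satisfy $\mathbf m_n(k)=\mathbf m_n(k_e)$. Then either $k=k_e$, or*

$$m_s(k)>m_s(k_e)\qquad\text{for every }s>n.$$

*In both cases, $b(k)\le e_1$ and $k(\omega)\ge k_e(\omega)$ for $0\le\omega<b(k)$.*

*Proof.* By (3.5) and (3.7),
$$m_s(k)-m_s(k_e)=\Lambda_{e,s}(k)-\Lambda_{e,s}(k_e)=\Lambda_{e,s}(k)\ge0.$$
If equality holds for one $s>n$, then $k$ is adapted to $e$, and equality holds for all $s>n$. The two Taylor series then agree, so $k=k_e$.

The case $n=0$ shows that all elements of $\mathcal K$ have nonnegative coefficients. Hence $0\le m_s(k_e)\le m_s(k)$ for all $s$, and the last assertion follows. ∎

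The case $n=1$ settles the conjecture of [13].

**Corollary 3.5.** *For every periodic medium, either $k(\omega)\equiv\omega$, or*

$$r_1<0\qquad\text{and}\qquad r_2<\tfrac25r_1^2.$$

*In the second case, put $h=\sqrt{-12r_1}$. Then $m_s>a_s(h/2)^{2s}$ for all $s\ge2$. Moreover, $b(k)\le2/h$ and*

$$k(\omega)\ge\frac2h\arcsin\frac{h\omega}2\qquad\text{for }0\le\omega<b(k).$$

*Proof.* Suppose that $k(\omega)\not\equiv\omega$. Theorem 3.4 with $n=0$ gives $m_1>0$. By (3.3), the one-edge function with $e_1=(6m_1)^{-1/2}=2/h$ has the same $m_1$.

We have $k\ne k_e$, because $\Delta$ has arbitrarily large real zeros, whereas $\cos(pk_e)\neq0$ on $(e_1,\infty)$. Theorem 3.4 with $n=1$ now gives the assertions about $m_s$, $b(k)$ and $k(\omega)$. In particular, $m_2>\frac3{40}(6m_1)^2=\frac{27}{10}m_1^2$. By (2.4), this is $r_2<\frac25r_1^2$. ∎

**Remark 3.6.** For $n=1$ and $s=2$, one finds $Q=1-2\lambda/(5e_1^2)$. Then (3.7) reads

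$$m_2-\tfrac9{10}\,e_1^{-2}\,m_1+\tfrac3{40}\,e_1^{-4}\ge0\qquad\text{for all }e_1>0.$$

In [13], the conjecture is also expressed through the nonzero periodic eigenvalues $\lambda_j$ of a cell of length one. Let $a=\sum_j\lambda_j^{-1}$. Expanding $2-2\Delta=\lambda\prod_j(1-\lambda/\lambda_j)$ gives

$$a=\tfrac1{12}+r_1,\qquad a-11a^2-5\sum_j\lambda_j^{-2}=4r_1^2-10r_2.$$

So Corollary 3.5 also gives that form of the conjecture, namely $5\sum_j\lambda_j^{-2}\le a-11a^2$.

## 4. Characterization of admissible coefficients

To apply Theorem 3.4 at higher orders, we need edges that match the given coefficients. This section shows that they exist and are unique.

Let $C_n=\mathbf m_n(\mathcal K)$, which is convex, and let $U_n$ be its interior. Define $\Phi_n(e)=\mathbf m_n(k_e)$ for $e\in E_n$. The sets $E_0$ and $U_0$ each consist of one point.

**Theorem 4.1.** *For every $n\ge1$, the following hold.*

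1. *$\Phi_n$ is a homeomorphism from $E_n$ onto $U_n$.*
2. *For $m'\in U_{n-1}$, put $\varphi_n(m')=m_n(k_e)$, where $e=\Phi_{n-1}^{-1}(m')$. Then*
$$U_n=\{(m',m_n):\ m'\in U_{n-1},\ m_n>\varphi_n(m')\}.\tag{4.1}$$
3. *A function $k\in\mathcal K$ has $\mathbf m_n(k)\notin U_n$ if and only if $k=k_e$ for some $e\in E_j$ with $j<n$.*

*Proof.* **Step 1: $\Phi_n$ is injective and open.** Suppose that $\Phi_n(e)=\Phi_n(\tilde e)$. Applying Theorem 3.4 in both directions gives $k_e=k_{\tilde e}$. The edges are the positive singularities of $k_e'$, so $e=\tilde e$. Since $\Phi_n$ is continuous, invariance of domain shows that it is a homeomorphism onto a nonempty open subset of $U_n$.

**Step 2: the image is closed in $U_n$.** Let $\Phi_n(e^{(q)})\to m\in U_n$ as $q\to\infty$. The point $m$ is interior to a simplex whose vertices are the coefficient vectors of $n+1$ functions in $\mathcal K$. Choose $\delta>0$ smaller than their radii of convergence. For large $q$, the vector $\Phi_n(e^{(q)})$ comes from a convex combination of these functions. Theorem 3.4 then gives $e_1^{(q)}\ge\delta$.

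Pass to a subsequence along which all edges $e_l^{(q)}$ and all zeros $c_l^{(q)}$ converge in $[\delta,\infty]$. Let $F$ be the set of finite limits of edges. If $F$ has $n$ points, then $m$ is in the image by continuity. Suppose that $F$ has fewer than $n$ points.

By (3.2), the functions $k_{e^{(q)}}$ and their derivatives converge locally uniformly on $\overline{\mathbb C_+}\setminus(\pm F)$ and on $|\omega|<\delta$. The limit $k$ has $\mathbf m_n(k)=m$, and it belongs to $\mathcal K$ by the maximum principle.

Each component of $(0,\infty)\setminus F$ is a limit of bands or a limit of gaps. In the first case, $k$ is real there. In the second, $k'$ is purely imaginary there. The first component is a limit of bands. Merging adjacent components of the same kind gives the bands and gaps of some $e'\in E_j$ with $j<n$. Since $\nu$ has no atoms, $k$ is adapted to $e'$.

By (3.5) and (3.7), $\Lambda_{e',j+1}$ is then a nonconstant affine function on $\mathbb R^n$ that is nonnegative on $C_n$ and zero at $m$. This contradicts $m\in U_n$. The image is therefore closed in the connected set $U_n$, which proves (1).

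**Step 3: proof of (2) and (3).** Let $V$ be the right-hand side of (4.1). It is open because $\varphi_n$ is continuous. The open set $U_n$ projects into $U_{n-1}$, and Theorem 3.4 gives $m_n\ge\varphi_n(m')$ on it. By openness the inequality is strict, so $U_n\subset V$.

Conversely, let $m'=\Phi_{n-1}(e)$ and $t>0$. For small $\varepsilon>0$, put $\vartheta=t\varepsilon^{2n}/a_n$. The function
$$(1-\vartheta)\,k_e(\omega)+\vartheta\,\varepsilon\arcsin(\omega/\varepsilon)$$
belongs to $\mathcal K$. By (3.3), its coefficient vector tends to $(m',\varphi_n(m')+t)$ as $\varepsilon\to0$. Hence $V\subset\overline{C_n}$. A convex subset of $\mathbb R^n$ has the same interior as its closure, so $V\subset U_n$.

If $k$ is not a finite-band function with fewer than $n$ edges, then Theorem 3.4 and (4.1) give $\mathbf m_j(k)\in U_j$ successively for $j=1,\dots,n$. If $k=k_e$ with $e\in E_j$ and $j<n$, then $m_{j+1}=\varphi_{j+1}(m_1,\dots,m_j)$, so $\mathbf m_n(k)\notin U_n$. ∎

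**Corollary 4.2.** *Let $k$ be the wavenumber of a periodic medium with $\mathbf m_n(k)\in U_n$. For $j\le n$, let $k_j$ be the function with $j$ edges that has the same first $j$ coefficients. Then, for $0\le\omega<b(k)$,*

$$\omega=k_0(\omega)\le k_1(\omega)\le\dots\le k_n(\omega)\le k(\omega)\le k_n(\omega)+\sum_{s>n}m_s(k)\,\omega^{2s+1}.$$

*Thus either $k$ is itself a finite-band function, or $k_n$ is defined for all $n$ and increases to $k$ on $[0,b(k))$.*

*Proof.* Apply Theorem 3.4 to the pairs $(k_{j+1},k_j)$ and $(k,k_n)$. The last inequality holds because $m_s(k_n)\ge0$. The dichotomy follows from Theorem 4.1(3). ∎

## 5. Realization by high-contrast laminates

The class $\mathcal K$ is much larger than the set of Bloch wavenumbers. We now show that the bounds are nevertheless optimal for periodic media. We first realize the coefficients by mass–spring chains, and then replace the chains by laminates.

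### 5.1. Mass–spring chains

Periodicity requires the numbers $K_l$ to be commensurate. The next lemma lets us adjust them without changing the first $n$ coefficients. Its proof uses the degree count of Krichever's parametrization of finite-gap spectra; see [3].

**Lemma 5.1.** *The map $\Psi(e)=(\mathbf m_n(k_e),K_1,\dots,K_{n+1})$ is a local diffeomorphism from $E_{2n+1}$ to $\mathbb R^{2n+1}$.*

*Proof.* The map is smooth by (3.2). Let a dot denote the derivative in a direction $\dot e$ for which $\dot\Psi=0$. Then $\dot k_e=O(\omega^{2n+3})$ at $0$. By Lemma 3.1, $\dot k_e$ is real on the bands and purely imaginary on the gaps.

Near an edge,
$$k_e(\omega)=k_e(e_l)+(e_l-\omega)^{1/2}H(\omega,e),$$
where $H$ is holomorphic in $\omega$, smooth in $e$, and nonzero at $\omega=e_l$. The value $k_e(e_l)$ is one of the $K_j$, so

$$\dot k_e=\tfrac12\,\dot e_l\,(e_l-\omega)^{-1/2}H+O(|\omega-e_l|^{1/2}).\tag{5.1}$$

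Near infinity, $k_e=\mathrm i\alpha\log\omega+H_\infty(1/\omega,e)$, where $\alpha$ is real and $H_\infty$ is holomorphic at $0$ and smooth in $e$. The real part of $k_e$ equals $\pm K_{n+1}$ near $\pm\infty$, which gives

$$\alpha=2K_{n+1}/\pi.\tag{5.2}$$

Hence $\dot\alpha=0$, and $\dot k_e$ is bounded at infinity.

The function $\dot k_e\sqrt R$ is therefore real on the real axis, bounded near the edges, and $O(|\omega|^{2n+1})$ at infinity. By reflection, it is a polynomial of degree at most $2n+1$. It vanishes at $0$ to order at least $2n+3$, so it is zero. Now (5.1) gives $\dot e=0$. ∎

A spring of compliance $\ell$ and a point mass $\mu$ have the propagation matrices

$$\mathsf S(\ell)=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad \mathsf T(\mu)=\begin{pmatrix}1&0\\-\lambda\mu&1\end{pmatrix}.$$

The following is a version of the inverse spectral theorem for periodic Jacobi matrices [19]. We need a continuous choice of the chain, so we give a proof in Appendix B.

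**Proposition 5.2.** *Fix $p>0$ and $D\ge1$. Let $\Pi(\lambda)$ be a real polynomial of degree $D$ with $\Pi(0)=1$ and $\Pi'(0)=-p^2/2$. Suppose that it has critical points $0<z_1<\dots<z_{D-1}$ with $(-1)^j\Pi(z_j)\ge1$. Then*

$$\Pi(\lambda)=\tfrac12\operatorname{tr}\big[\mathsf T(\mu_D)\mathsf S(\ell_D)\cdots\mathsf T(\mu_1)\mathsf S(\ell_1)\big]$$

*for positive numbers $\ell_j,\mu_j$ that depend continuously on $\Pi$ and satisfy $\sum\ell_j=\sum\mu_j=p$.*

### 5.2. Two-phase laminates

For $0<\eta<1$, consider a heavy phase and a light phase, given respectively by

$$(\rho,L)=\frac{2}{1+\eta}\,(1,\eta)\qquad\text{and}\qquad(\rho,L)=\frac{2}{1+\eta}\,(\eta,1).\tag{5.3}$$

The ratio of their impedances is $1/\eta$. We treat infinite contrast as a regular point of the propagation matrix. Huang, Li, Liu and Shao [9] use this device to derive discrete approximations for the resonances of finite acoustic chains.

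**Theorem 5.3.** *Let $m\in U_n$. For every sufficiently small $\eta>0$, there is a periodic laminate of the two phases (5.3) with $\mathbf m_n(k)=m$. It has finitely many layers per period and equal volume fractions.*

*Proof.* **Step 1: polynomial discriminants.** By (4.1), $m$ extends to a point of $U_{2n+1}$. So $m=\mathbf m_n(k_e)$ for some $e\in E_{2n+1}$. By Lemma 5.1, there are a closed ball $\mathcal B$ centered at $m$, a vector $K\in\pi\mathbb Q^{n+1}$, and a continuous map $\tilde m\mapsto e(\tilde m)$ on $\mathcal B$ such that
$$\Psi(e(\tilde m))=(\tilde m,K).$$
Choose $p>0$ with $pK\in\pi\mathbb Z^{n+1}$, and put $D=pK_{n+1}/\pi$.

For $e=e(\tilde m)$, the function $\cos(pk_e)$ is continuous on $\overline{\mathbb C_+}$ and real on $\mathbb R$. It therefore extends to an even entire function. By (5.2), it is $O(|\omega|^{2D})$. So it is a polynomial $\Pi(\lambda)$ of degree at most $D$, with $\Pi(0)=1$ and $\Pi'(0)=-p^2/2$. Its coefficients are continuous in $\tilde m$.

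As $\omega$ runs through the closed bands, $pk_e$ runs monotonically through all of $[0,D\pi]$. Hence $\Pi$ takes the values $(-1)^j$, $j=0,\dots,D$, at an increasing sequence of points starting at $0$. It follows that $\Pi$ has degree $D$ and has $D$ simple positive zeros. Between consecutive zeros lies exactly one critical point $z_j$, and $(-1)^j\Pi(z_j)\ge1$. Proposition 5.2 now provides continuous functions $\ell_j(\tilde m)$ and $\mu_j(\tilde m)$.

**Step 2: finite contrast.** Replace each spring by a light layer of thickness $\ell_j/2$, and each mass by a heavy layer of thickness $\mu_j/2$. The resulting laminate has period $p$, equal volume fractions, and $\bar\rho=\bar L=1$. Let $\Theta_\eta(\tilde m)$ be the vector of its first $n$ coefficients.

A layer of thickness $d$ has propagation matrix
$$\exp\left[d\begin{pmatrix}0&L\\-\lambda\rho&0\end{pmatrix}\right].$$
This matrix is analytic in $\eta$ at $\eta=0$, where it equals $\mathsf S(\ell_j)$ or $\mathsf T(\mu_j)$. So $\Theta_\eta(\tilde m)$ extends continuously to $(\eta,\tilde m)\in[0,1)\times\mathcal B$, and $\Theta_0(\tilde m)=\tilde m$.

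For small $\eta$, the map $\tilde m\mapsto m+\tilde m-\Theta_\eta(\tilde m)$ therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and there $\Theta_\eta(\tilde m)=m$. ∎

### 5.3. The attainable set

It remains to treat the boundary of $U_n$. We use the following case of the Marchenko–Ostrovskii theorem ([15]; see also [14, Section 3.4]).

Let $\theta$ map $\mathbb C_+$ conformally onto $\mathbb C_+$ minus finitely many bounded vertical slits. Assume that the slits are symmetric about the imaginary axis and have their bases in $\pi\mathbb Z\setminus\{0\}$. Assume also that $\theta(0)=0$ and that $\theta(\omega)/\omega\to\pi$ at infinity. Then $\cos\theta(\omega)$ is the discriminant of $-y''+vy=\omega^2y$ for some smooth, real, $\pi$-periodic potential $v$, and the spectrum of this equation begins at $0$.

**Theorem 5.4.** *The set of vectors $(m_1,\dots,m_n)$ attained by periodic media is*

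$$U_n\ \cup\ \big\{\mathbf m_n(k_e):\ e\in E_j,\ \ j<n\text{ even},\ \ K_l/K_1\in\mathbb Q\text{ for all }l\big\}.$$

*Moreover, let $e\in E_n$ and $s>n$. Then the infimum of $m_s(k)$ over periodic media with $\mathbf m_n(k)=\mathbf m_n(k_e)$ equals $m_s(k_e)$.*

*Proof.* By Theorems 4.1(3) and 5.3, we only have to decide when $k_e$, with $e\in E_j$, is the wavenumber of a periodic medium.

Suppose that it is. If $j$ were odd, $\Delta=\cos(pk_e)$ would have no zeros beyond $e_j$, which is impossible. On the $l$-th gap, $\cos(pk_e)$ is real and $\operatorname{Im}k_e>0$. This forces $pK_l\in\pi\mathbb Z$.

Conversely, let $j$ be even, and choose $p$ with all $pK_l\in\pi\mathbb Z$. By (3.2) and Lemma 3.1, $pk_e$ is a Schwarz–Christoffel map onto a slit half-plane of the above kind. Also, $k_e'$ has a positive limit $\tau$ at infinity. Apply the Marchenko–Ostrovskii theorem to $\theta(\omega)=pk_e(\pi\omega/(p\tau))$, and let $y_0$ be the positive periodic solution at $\omega=0$.

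The substitution $u=y/y_0$ shows that the medium $\rho=y_0^2$, $L=y_0^{-2}$ has discriminant $\cos\theta$. Dilate it to period $p$, and multiply $\rho$ by the constant that makes its discriminant equal to $\cos(pk_e)$. Then $\bar\rho\bar L=1$ by (2.2), and the wavenumber is $k_e$.

For the last assertion, the lower bound is Theorem 3.4. By (4.1), some point of $U_s$ has first $n$ coordinates $\mathbf m_n(k_e)$. By convexity, the open segment from this point to $\mathbf m_s(k_e)$ lies in $U_s$. All its points are attained, by Theorem 5.3. ∎

**Example.** (i) For $n=2$, the attainable pairs $(r_1,r_2)$ are exactly
$$\{(0,0)\}\ \cup\ \{r_1<0,\ r_2<\tfrac25r_1^2\}.$$
The ratio $r_2/r_1^2$ is invariant under dilation of the medium. So the constant $\frac25$ is also optimal for each fixed period.

(ii) For $n=3$, the extremal wavenumbers have two edges:
$$k_e'(\omega)=\frac{1-\omega^2/c_1^2}{\sqrt{(1-\omega^2/e_1^2)(1-\omega^2/e_2^2)}},\qquad c_1^2=e_2^2\,\frac{\mathbf E(\kappa)}{\mathbf K(\kappa)},\qquad \kappa^2=1-\frac{e_1^2}{e_2^2}.$$
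Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals. With only one gap, the commensurability condition holds automatically. So for each attainable $(r_1,r_2)\ne(0,0)$, the largest $r_3$ is attained by a smooth medium with a single spectral gap.

## 6. Concluding remarks

We have determined, at every order, the dispersion coefficients that one-dimensional periodic media can have. All the bounds follow from the positivity of the attenuation rate and of the density of states. They are saturated by finite-band dispersion relations, and two-phase laminates fill the interior of the region they define.

The bounds remain valid when the period or the two constituent materials are prescribed. The attainable sets are then smaller, and we have not determined them.

## Appendix A. Proof of Proposition 3.3

We first bound $k$. The Nevanlinna representation gives $|k(\omega)|\le C|\omega|$ when $|\omega|\ge1$ and $\operatorname{Im}\omega\ge|\operatorname{Re}\omega|$. The Schwarz–Pick lemma gives $|k'(\omega)|\le\operatorname{Im}k(\omega)/\operatorname{Im}\omega$.

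Let $\omega=t+\mathrm iy$ and $T=1+|\omega|$. Compare $\omega$ with $t+\mathrm iT$, using the monotonicity of $\operatorname{Im}k$ along vertical lines. This gives

$$\operatorname{Im}k(\omega)\le CT,\qquad|k(\omega)|\le CT\big(1+\log(T/y)\big).\tag{A.1}$$

Next, the positive harmonic function $\operatorname{Re}k'(\cdot+\mathrm iy)$ dominates the Poisson integral of its boundary values. For $X\ge1$ it follows, uniformly in $y>0$, that

$$\int_{|t|>X}\frac{\operatorname{Re}k'(t+\mathrm iy)}{t^2}\,dt\le\frac{2\pi}{X}\operatorname{Re}k'\big(\mathrm i(X+y)\big)\le\frac CX.\tag{A.2}$$

Fix $0<\delta<\min\{b(k),e_1\}$. Integrate $k\Omega'$ around the region $\{\operatorname{Im}\omega>y,\ |\omega-\mathrm iy|>\delta\}$. By (A.1) and the bound $\Omega'=O(|\omega|^{-3})$, large arcs do not contribute. Hence

$$\int_{|t|>\delta}(k\Omega')(t+\mathrm iy)\,dt=\int_{\Gamma_y}k\,\Omega'\,d\omega,\tag{A.3}$$

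where $\Gamma_y$ is the upper half of the circle $|\omega-\mathrm iy|=\delta$, oriented counterclockwise.

Near the disc $|\omega|\le\delta$, the function $k\Omega'$ is meromorphic, real on the real axis, and has its only pole at $0$. So the imaginary part of the right-hand side of (A.3) tends to $\pi\Lambda_{e,s}(k)$ as $y\downarrow0$.

On the left-hand side, write
$$\operatorname{Im}(k\Omega')=\operatorname{Im}k\,\operatorname{Re}\Omega'+\operatorname{Re}k\;\partial_t\operatorname{Im}\Omega,$$
and integrate the second term by parts. The boundary terms at infinity vanish, by (A.1) and $\Omega=O(|\omega|^{-2})$. Those at $t=\pm\delta$ tend to zero with $y$, because $\operatorname{Im}\Omega(\pm\delta)=0$. Thus

$$\pi\Lambda_{e,s}(k)=\lim_{y\downarrow0}\int_{|t|>\delta}\big(\operatorname{Im}k\,\operatorname{Re}\Omega'-\operatorname{Im}\Omega\,\operatorname{Re}k'\big)(t+\mathrm iy)\,dt.$$

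Both $\Omega$ and $\Omega'$ are continuous on $\overline{\mathbb C_+}\setminus\{0\}$. By (A.1) and dominated convergence, the first term tends to $\int_{|t|>\delta}\gamma\operatorname{Re}\Omega'\,dt$. By vague convergence and the tail bound (A.2), the second tends to $-\int_{|t|>\delta}\operatorname{Im}\Omega\,d\nu$.

Since $\Omega(-\bar\omega)=-\overline{\Omega(\omega)}$, the two half-lines contribute equally. On $(0,\delta]$, both $\gamma$ and $\operatorname{Im}\Omega$ vanish. Now (3.4) gives (3.6). ∎

## Appendix B. Proof of Proposition 5.2

We use Stieltjes' continued fraction for a string of beads; see [7, Supplement II] and [8]. Let $\mathcal F_d$ be the set of rational functions

$$F(\lambda)=a-\lambda\sum_{j=1}^d\frac{w_j}{z_j-\lambda},\qquad a,w_j>0,\quad0<z_1<\dots<z_d.$$

Let $F\in\mathcal F_d$ with $d\ge1$. Put $1/\ell=F(\infty)=a+\sum w_j$ and
$$H=\frac1\ell-F=\sum_j\frac{w_jz_j}{z_j-\lambda}.$$
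The function $H$ has $d-1$ zeros. They lie between the $z_j$, and $H'>0$ at each of them. Partial fractions give

$$\frac1{1/F-\ell}=\frac1{\ell^2H}-\frac1\ell=-\lambda\mu+F_1,\qquad\mu=\frac{1}{\ell^2\sum w_jz_j}>0.$$

Here $F_1\in\mathcal F_{d-1}$, because it is bounded at infinity, its residues are positive, and $F_1(0)=a/(\ell H(0))>0$. By iteration, every $F\in\mathcal F_{D-1}$ has an expansion

$$\frac1F=\ell_1+\cfrac1{-\lambda\mu_1+\cfrac1{\ell_2+\dots+\cfrac1{-\lambda\mu_{D-1}+1/\ell_D}}},\tag{B.1}$$

with positive coefficients that depend continuously on $a$, $w_j$ and $z_j$.

Now let $\Pi$ and $z_j$ be as in the proposition. Let $\beta_j$ be the root of $\beta+\beta^{-1}=2\Pi(z_j)$ with $|\beta_j|\ge1$. It is real and has sign $(-1)^j$. Put $B=p\,\Pi'/\Pi'(0)$. Let $A$ be the polynomial of degree at most $D-1$ with $A(0)=1$ and $A(z_j)=\beta_j$.

Since $B(0)=p>0$, the number $B'(z_j)$ also has sign $(-1)^j$. Hence $F=A/B$ belongs to $\mathcal F_{D-1}$, with $a=1/p$ and $w_j=\beta_j/(z_jB'(z_j))$. These data depend continuously on $\Pi$. With the coefficients from (B.1), set

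$$W=\mathsf S(\ell_D)\mathsf T(\mu_{D-1})\cdots\mathsf T(\mu_1)\mathsf S(\ell_1).$$

Multiplying out the first row shows that $W_{12}/W_{11}$ is the continued fraction (B.1), so it equals $B/A$. The polynomials $W_{11}$ and $W_{12}$ are coprime because $\det W=1$. The polynomials $A$ and $B$ are coprime because $\beta_j\ne0$. Since $W_{11}(0)=A(0)=1$, we get $W_{11}=A$ and $W_{12}=B$.

At $\lambda=z_j$, the identity $\det W=1$ gives $\operatorname{tr}W=\beta_j+\beta_j^{-1}=2\Pi(z_j)$. At $\lambda=0$, we have $\operatorname{tr}W=2=2\Pi(0)$. Since $\operatorname{tr}W$ has degree at most $D-1$, it follows that
$$2\Pi-\operatorname{tr}W=-\mu_D\,\lambda B$$
for some constant $\mu_D$. Comparing leading coefficients gives $\mu_D=-2\Pi'(0)/(pD)=p/D>0$. Therefore
$$\operatorname{tr}\big(\mathsf T(\mu_D)W\big)=\operatorname{tr}W-\mu_D\lambda B=2\Pi.$$

Finally, $\sum\ell_j=B(0)=p$. The linear term of the trace gives $(\sum\ell_j)(\sum\mu_j)=-2\Pi'(0)=p^2$, so $\sum\mu_j=p$. ∎
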